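\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sm}{\wedge}
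\newcommand{\quillen}{\underset{Q}{\simeq}}

\title{Borel cochains and the algebraic model for rational toral $G$--spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barnes, Greenlees and K\k{e}dziorek gave an algebraic model for the toral part of rational $G$--spectra, where $G$ is any compact Lie group. We give a short proof, using one functor built from the Borel cochains of fixed point sets. The case of a torus is proved along the way.

In rank at least two the abelian category has to be replaced by a full subcategory. We show that the statement is false without this correction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $G$ be a compact Lie group, with maximal torus $\T$ of rank $r$, torus normalizer $\N$ and Weyl group $W=\N/\T$. A rational $G$--spectrum is \emph{toral} if its geometric fixed points vanish at all subgroups not subconjugate to $\T$. As part of his programme of modelling rational $G$--spectra by differential objects in abelian categories, Greenlees constructed such categories for tori \cite{tnq1} and for toral spectra \cite{AGtoral}. The Quillen equivalence
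\[
\text{toral $G$--spectra}\ \quillen\ d\cA(G,toral)
\]
is the main theorem of Greenlees and Shipley \cite{GS} when $G=\T$, and of Barnes, Greenlees and K\k{e}dziorek \cite[Theorem 10.1]{BGK} in general. Our aim is a short proof which depends on neither paper.

The statement needs one correction. Homological algebra in $\cA(G,toral)$ is done by resolving objects by direct sums of certain standard injectives. We prove the theorem, for every $G$, with $\cA(G,toral)$ replaced by the full subcategory $\cA_G$ of objects which have such a resolution (Theorem \ref{thm:main} and Proposition \ref{prop:compare}).

The literature treats this subcategory as the whole category, on the strength of the assertion that the sums in question are injective (\cite[5.2]{tnq1}; see also \cite[Section 4]{tnq2}). For $r\leq 1$ the two categories do agree. For $r\geq 2$ the assertion fails, and the derived category of the larger one is not compactly generated, so that it cannot model toral spectra (Proposition \ref{prop:false}). Thus we obtain the statement as printed when $r\leq 1$. When $r\geq 2$ we disprove it and prove the corrected one.

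\subsection{The challenges}
The argument of \cite{GS} writes the sphere as the limit of a punctured cube of commutative ring $\T$--spectra. It then takes fixed points, passes to DGAs, proves the cube formal, and removes a cellularization which has been carried through all these steps. In \cite{BGK} each step is made $W$--equivariant, the hardest part being to lift the cube to ring $\N$--spectra. A second cellularization, controlled by the Adams spectral sequence of \cite{AGtoral}, leads from $\N$ to $G$.

We avoid these constructions by defining the comparison functor on \emph{spaces}. There the Weyl group acts strictly, and formality reduces to the fact that the cochains on the classifying space of a torus are freely generated by $H^2$. A universal property extends the functor to spectra. Full faithfulness then comes down to the fact that a certain map $\Q\to\Q$ is non-zero.

Several ingredients are borrowed. The cube of graded rings comes from \cite{GS,tnq3}, the functors $f_d$ and the filtration by dimension are adapted from \cite{tnq1}, and the descent condition comes from \cite{AGtoral}. The use of restriction to $\N$ is due to Greenlees \cite{AGtoral} and K\k{e}dziorek \cite{Ked}. Limits of module categories over adelic cubes are studied by Balchin and Greenlees \cite{BG}. The way we stabilize a functor on spaces follows the construction of equivariant elliptic cohomology by Gepner and Meier \cite{GM}.

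\subsection{Precise constructions}
Spectra and cohomology are rational, subgroups are closed, and $H^\circ$ is the identity component of $H$. Rings and modules are graded homologically, and their products are formed degreewise. A \emph{derived} module is a module in the derived $\infty$--category $\cD(\Q)$. We write $\Map$ for mapping spectra and $D$ for duals.

As in \cite{BGK}, the model category of toral spectra is the localization $L_{e_\T S_\Q}(G\mathrm{Sp}^O)$ of orthogonal $G$--spectra, where $e_\T$ is the idempotent of the rational Burnside ring belonging to $\T$. It is topological, proper, stable and cofibrantly generated. Its underlying $\infty$--category is the localizing subcategory of rational $G$--spectra generated by the compact objects $G/H_+$ with $H\subseteq\T$.

Besides the foundations of equivariant homotopy theory and higher algebra \cite{LMS,Ill,HA}, we use the following general results.
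\begin{enumerate}
\item[(U)] For a compact Lie group, the functor $\Sigma^\infty$ from based equivariant spaces to genuine equivariant spectra (before rationalization) is initial among the colimit-preserving symmetric monoidal functors to presentably symmetric monoidal $\infty$--categories which invert all representation spheres \cite[Appendix C]{GM}.
\item[(B)] Let $Z$ be a connected compact Lie group with maximal torus $S$. Then $H^*(BZ)$ is polynomial, it is the ring of Weyl invariants of $H^*(BS)$, and $H^*(BS)$ is finite and free over it. The space $Z/N_Z(S)$ is rationally acyclic. For a $Z$--space $X$ there is a Weyl-equivariant isomorphism $H^*_S(X)\cong H^*(BS)\otimes_{H^*(BZ)}H^*_Z(X)$ (Borel; see \cite[Chapter III]{Hsiang}).
\item[(C)] A polynomial ring in finitely many variables over a product of fields is coherent \cite[Section 7.3]{Glaz}.
\item[(K)] Over a polynomial $\Q$--algebra on finitely many generators of negative even degree, a derived module with homology $\Q$ is equivalent to $\Q$. The localizing subcategory it generates consists of the modules whose homology is torsion for the augmentation ideal \cite[Section 3]{DGI}, \cite[Section 6]{DG}.
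\item[(M)] Combinatorial model categories with equivalent underlying $\infty$--categories are joined by a zig-zag of Quillen equivalences \cite{Dugger}, \cite[Remark A.3.7.7]{HTT}. A simplicial, proper, cofibrantly generated stable model category with a set of compact generators is joined by such a zig-zag to a combinatorial one, namely modules over a spectral category \cite[Theorem 3.3.3]{SS}.
\end{enumerate}

\subsection{The strategy}
Section \ref{sec:model} defines $\cA_G$ as a category of modules over a punctured cube of rings, and defines the $\infty$--category $\cC_G$ of derived modules with homology in $\cA_G$. We establish two equivalences
\[
\text{toral $G$--spectra}\ \xrightarrow{\ F\ }\ \cC_G\ \longleftarrow\ \cD(\cA_G).
\]
The functor $F$ is constructed in Section \ref{sec:cochains}. It is shown to be an equivalence for $\T$ in Section \ref{sec:torus} and for $G$ in Section \ref{sec:G}. Section \ref{sec:quillen} treats the second functor and completes the proof. Section \ref{sec:compare} compares $\cA_G$ with the published category.

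\section{The algebraic model}\label{sec:model}

\subsection{The rings}
For $H\subseteq\T$ let $P_H=H^*(B(\T/H))$, with augmentation ideal $\fm_H$ and residue field $\Q_H$. For connected $K$ let
\[
\cO_K=\prod_{H^\circ=K}P_H .
\]
If $L\subseteq K$ are connected, inflation $\cO_K\to\cO_L$ has components $\cO_K\to P_{HK}\to P_H$.

The \emph{Euler class} $e(\alpha)$ of a character $\alpha$ of $\T$ has $H$--component $c_1(\alpha)$ if $\alpha$ is trivial on $H$, and $1$ otherwise. Inverting it means inverting $c_1(\alpha)$ on the first set of factors. Let $\cE_K$ be the multiplicative set generated by the $e(\alpha)$ with $\alpha$ non-trivial on $K$.

Let $\square$ be the poset of non-empty subsets of $\{0,\dots,r\}$. For $\sigma=\{d_0>\dots>d_s\}$ put
\[
R(\sigma)=\prod_{K_0}\cE_{K_0}^{-1}\prod_{K_1\subset K_0}\cE_{K_1}^{-1}\ \cdots\prod_{K_s\subset K_{s-1}}\cO_{K_s},
\]
where $K_i$ runs over connected subgroups of dimension $d_i$. For $\sigma\subseteq\tau$, diagonals, inflations and localizations give a map $R(\sigma)\to R(\tau)$. It carries each Euler class to a unit multiple of itself: inflation $\cO_K\to\cE_K^{-1}\cO_L$ preserves $e(\alpha)$ if $\alpha$ is trivial on $K$, and otherwise $e(\alpha)$ is a unit on both sides. We obtain a diagram of rings $R$ on $\square$, on which $W$ acts by conjugation. For connected $K$, write $R(\sigma)^K$ for the direct factor of $R(\sigma)$ indexed by the $K_0\subseteq K$.

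A \emph{flag of type $\sigma$} is a chain $H_0\supset\dots\supset H_s$ in $\T$ with $\dim H_i=d_i$ and connected quotients $H_i/H_{i+1}$. The flags index the innermost factors $P_{H_s}$ of $R(\sigma)$, by $H_i=H_sK_i$. Omitting the localizations therefore gives a diagram
\[
U(\sigma)=\prod_{\text{flags of type }\sigma}P_{H_s}
\]
with a map $U\to R$. At a vertex $\{d\}$ we have $U(d)=R(d)=\prod_{\dim H=d}P_H$.

\begin{lem}\label{lem:flat}
The ring $R(d)$ is coherent, and $R(\sigma)$ is flat over $R(d)$ for $d\in\sigma$.
\end{lem}

\begin{proof}
Since products are formed degreewise, $R(d)$ is a polynomial ring on $r-d$ generators over a product of copies of $\Q$. It is coherent by (C). Tensoring with a finitely generated ideal therefore commutes with products, so products of flat $R(d)$--modules are flat. If $d=d_i$, each innermost factor $P_{H_s}$ is free over the direct factor $P_{H_i}$ of $R(d)$, and $R(\sigma)$ is obtained from these by products and localizations.
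\end{proof}

\subsection{The modules}
A module $M$ over the diagram $R$ is \emph{qce} (quasi-coherent and extended) if the maps $R(\tau)\otimes_{R(\sigma)}M(\sigma)\to M(\tau)$ are isomorphisms. It is enough to check this when $\sigma$ is a vertex. The \emph{stalk} $A_H$ of an $R(d)$--module $A$ is its summand over the factor $P_H$, and we put $M_H=M(\dim H)_H$.

Let $W_H\subseteq W$ be the stabilizer of $H$. Let $Z_H$ be the identity component of the centralizer of $H$ in $G$, and let $W_H^e=(\N\cap Z_H)/\T$. This is a normal subgroup of $W_H$, and it is the Weyl group of the connected group $Z_H/H$. Put $P'_H=P_H^{W_H^e}$. A $W_H^e$--equivariant $P_H$--module $A$ \emph{descends} if
\[
P_H\otimes_{P'_H}A^{W_H^e}\lra A
\]
is an isomorphism.

\begin{defn}
The category $\cA_G$ consists of the $W$--equivariant qce $R$--modules whose stalks descend. The $\infty$--category $\cC_G$ consists of the $R$--modules in $\mathrm{Fun}(\square\times BW,\cD(\Q))$ whose homology lies in $\cA_G$.
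\end{defn}

By Lemma \ref{lem:flat} and (B), both conditions say that a natural map between exact, sum-preserving functors is invertible. So they are closed under kernels, cokernels, extensions and sums, $\cA_G$ is a Grothendieck category, and $\cC_G$ is a localizing subcategory.

For the group $\N$ the descent condition is empty. By flatness, the homology of $M$ is qce exactly when the derived base change maps of $M$ are equivalences. Thus $\cC_\N$ is the limit over $\square\times BW$ of the $\infty$--categories of derived $R(\sigma)$--modules. It is presentably symmetric monoidal, and dualizability and invertibility are detected at the individual $\sigma$. It contains $\cC_G$. The category $\cC_\T$ is the corresponding limit over $\square$.

\subsection{The filtration by dimension}
Say that $M$ has \emph{dimension $\leq d$} if $M(j)=0$ for all $j>d$. An $R(d)$--module $A$ is \emph{torsion} if $A=\bigoplus_HA_H$ and each element of $A_H$ is killed by a power of $\fm_H$. We apply these terms to derived modules through their homology.

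\begin{lem}\label{lem:torsion}
If $M$ is qce of dimension $\leq d$, then $M(d)$ is torsion.
\end{lem}

\begin{proof}
Let $x\in M(d)$ be homogeneous. If $K$ is connected of dimension $j>d$, then $\cE_K^{-1}R(d)^K$ is a factor of $R(\{j,d\})$, and $R(\{j,d\})\otimes_{R(d)}M(d)=0$. Hence
\begin{equation}\label{eq:killed}
\text{the component of $x$ over $R(d)^K$ is killed by an element of $\cE_K$.}
\end{equation}

For $L\subseteq\T$, let $x|_L$ be the component of $x$ over the factors $P_H$ with $H\subseteq L$. We show by induction on $\dim L$ that $x|_L$ lies in the sum of the stalks; for $L=\T$ this applies to $x$ itself. If $\dim L\leq d$, only finitely many factors are involved. Otherwise \eqref{eq:killed} gives $e(\alpha_1)\cdots e(\alpha_n)\,x|_L=0$ with each $\alpha_i$ non-trivial on $L^\circ$. This product is $1$ at every $H$ lying in no $\ker\alpha_i$. So $x|_L$ is an $R(d)$--linear combination of the elements $x|_{L\cap\ker\alpha_i}$, and these groups have smaller dimension.

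Now let $x\in M_H$, and suppose its annihilator lies in a homogeneous prime $\mathfrak p\neq\fm_H$. Let $K$ be the identity component of the common kernel in $\T$ of the characters $\alpha$ of $\T/H$ with $c_1(\alpha)\in\mathfrak p$. Then $K\supsetneq H^\circ$, and the image of $\cE_K$ in $P_H$ misses $\mathfrak p$. This contradicts \eqref{eq:killed}.
\end{proof}

For an $R(d)$--module $A$, ordinary or derived, define an $R$--module $f_d(A)$ by
\[
f_d(A)(\sigma)=R(\sigma\cup\{d\})\otimes_{R(d)}A .
\]
Note that $f_d(A)(d)=A$. By Lemma \ref{lem:flat}, $f_d$ is exact and commutes with sums and homology.

\begin{lem}\label{lem:f}
\textup{(i)} If $M$ is qce, evaluation at $d$ identifies maps $M\to f_d(A)$ with maps $M(d)\to A$. This holds for ordinary and for derived modules, with or without $W$--actions.

\textup{(ii)} If $A$ is torsion, then $f_d(A)$ is qce of dimension $\leq d$. Its stalk at $L$ vanishes unless $L\subseteq H$ for some $H$ with $A_H\neq0$.
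\end{lem}

\begin{proof}
(i) Restriction from $\square$ to the subposet of sets containing $d$ has as right adjoint precomposition with $\sigma\mapsto\sigma\cup\{d\}$. On that subposet $M$ is freely generated by its value at the initial object $\{d\}$.

(ii) We may assume $A=A_H$. Let $K=H^\circ$, and let $\alpha_1,\dots,\alpha_c$ be a basis of the characters of $\T/H$. Call an $R(\sigma)$--module \emph{$H$--torsion} if each $e(\alpha_i)$ acts locally nilpotently. This holds for $A$ and is preserved by base change. It gives the claim about stalks, since some $e(\alpha_i)$ equals $1$ at any $L\not\subseteq H$.

If $K_0\not\subseteq K$, then some $e(\alpha_i)$ lies in $\cE_{K_0}$. So the factor of $R(\sigma)$ complementary to $R(\sigma)^K$ is a finite product of rings, in each of which some $e(\alpha_i)$ is a unit. It follows that an $H$--torsion module is a module over $R(\sigma)^K$. In particular $f_d(A)(\sigma)=0$ if $\max\sigma>d$. If $\max\sigma\leq d$, then $R(\sigma\cup\{d\})^K=\cE_K^{-1}R(\sigma)^K$. In both cases
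\begin{equation}\label{eq:f}
f_d(A)(\sigma)=\cE_K^{-1}R(\sigma)^K\otimes_{\cO_K}A .
\end{equation}
For $\sigma\subseteq\tau$, the module $R(\tau)\otimes_{R(\sigma)}f_d(A)(\sigma)$ is $H$--torsion. It therefore equals $R(\tau)^K\otimes_{R(\sigma)^K}f_d(A)(\sigma)$, which is $f_d(A)(\tau)$ by \eqref{eq:f}.
\end{proof}

Consequently, if $M$ is qce of dimension $\leq d$, there is a map of qce modules
\begin{equation}\label{eq:unit}
M\lra f_d(M(d))
\end{equation}
whose kernel and cokernel, or in the derived case whose fibre, have dimension $<d$.

\section{Passage to algebra by Borel cochains}\label{sec:cochains}

In this section we attach a derived $R$--module to each finite $\N$--complex, and then extend the construction to spectra.

\subsection{The Borel constructions and formality}
For $H\subseteq\T$ let $E_H$ be the infinite join of copies of the coset space $H\backslash\N$. It is contractible, and $N_\N(H)/H$ acts freely on the left. There are projections $E_H\to E_{H'}$ for $H\subseteq H'$, and left multiplication by $n\in\N$ gives maps $E_H\to E_{nHn^{-1}}$. For an $\N$--space $X$ put
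\[
X(\sigma)=\Bigl(\coprod_{\text{flags of type }\sigma}X^{H_0}\times E_{H_s}\Bigr)\Big/\,\T .
\]
The group $\N$ acts on the coproduct, so $W$ acts on $X(\sigma)$. Passing to subflags gives $W$--maps $X(\tau)\to X(\sigma)$ for $\sigma\subseteq\tau$, and this is strictly functorial. The cochains $C^*(X(\bullet))$ thus form a commutative algebra in $\mathrm{Fun}(\square\times BW,\cD(\Q))$.

\begin{lem}
There is an equivalence of commutative algebras $U\simeq C^*(\mathrm{pt}(\bullet))$ in this category, inducing the identity on homology.
\end{lem}

\begin{proof}
Regard $B_H=E_H/\T$ as a functor of $H$, with respect to inclusions and the action of $W$. The first factor of the join gives a natural inclusion of the finite set $W=\T\backslash\N$ in $B_H$. Averaging over this set splits the unit $\Q\to C^*(B_H)$ naturally. The complementary summand has homology in degrees $\leq-2$, so truncation gives a natural map $\Sigma^{-2}H^2(B_H)\to C^*(B_H)$. The free commutative algebra on its source is $P_H$, so it extends to a natural equivalence $P_H\to C^*(B_H)$. Now take products over flags.
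\end{proof}

We may therefore define a commutative $R$--algebra
\[
\mathsf C(X)=R\otimes_UC^*(X(\bullet)),
\]
using the derived tensor product. The functor $\mathsf C$ takes finite homotopy colimits to limits. Without its $W$--action it is defined on all $\T$--spaces.

\subsection{Passage to spectra}
The next lemma is a form of the localization theorem.

\begin{lem}\label{lem:loc}
For finite $\T$--complexes $X$ and $Y$, the module $\mathsf C(X)$ is a dualizable object of $\cC_\T$, and $\mathsf C(X)\otimes_R\mathsf C(Y)\to\mathsf C(X\times Y)$ is an equivalence. For a character $\alpha$, the reduced part of $\mathsf C(S^\alpha)$ is invertible.
\end{lem}

\begin{proof}
First let $X=S^\alpha$. By the Thom isomorphism, $H^*((S^\alpha\times Y)(\sigma))$ is free over $H^*(Y(\sigma))$ on $1$ and a Thom class $t_\sigma$. Here $t_\sigma$ has degree $-2$ on the flags with $\alpha$ trivial on $H_0$, and degree $0$ on the others.

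For $\sigma\subseteq\tau$, the class $t_\sigma$ maps to $u\,t_\tau$. The element $u\in U(\tau)$ is $c_1(\alpha)$ on those flags of type $\tau$ for which $\alpha$ is trivial on the largest member of the subflag of type $\sigma$ but not on $H_0$, and it is $1$ elsewhere. On the former flags $u$ agrees with $e(\alpha)$, and $\alpha$ is non-trivial on $K_0$ because $H_0=H_sK_0$. So $u$ is a unit in $R(\tau)$. This proves all the claims for $S^\alpha$.

Consider the class of $X$ for which the first sentence of the lemma holds for all $Y$. It contains $\emptyset$, the point and each $S^\alpha$, and it is closed under products. If it contains three corners of a homotopy pushout, it contains the fourth. So it contains the unit circles $S(\alpha)$, whose unreduced suspensions are the $S^\alpha$. Every orbit $\T/H$ is a product of such circles, so the class contains all finite complexes.
\end{proof}

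\begin{prop}\label{prop:F}
There are symmetric monoidal, colimit-preserving functors $F$ from $\N$--spectra to $\cC_\N$ and from $\T$--spectra to $\cC_\T$, commuting with the forgetful functors, such that $F(DX_+)\simeq\mathsf C(X)$ for finite complexes $X$. In particular
\begin{equation}\label{eq:stalk}
H_*F(DX_+)(d)=\prod_{\dim H=d}H^*_{\T/H}(X^H).
\end{equation}
\end{prop}

\begin{proof}
The properties in Lemma \ref{lem:loc} are detected after forgetting $W$. So $\mathsf C$ takes finite products of finite $\N$--complexes to coproducts of commutative algebras in $\cC_\N$, and is therefore symmetric monoidal. Its values are dualizable. Hence $X\mapsto D\mathsf C(X)$ is a symmetric monoidal functor preserving finite colimits. It extends by colimits to all $\N$--spaces, and then to based ones.

A representation of $\N$ restricts to a sum of trivial representations and characters of $\T$, so its sphere is sent to an invertible object. By (U) the functor extends to spectra, and it factors through rationalization because the target is rational. The same construction works for $\T$, and the uniqueness in (U) gives the compatibility.
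\end{proof}

We apply $F$ to $G$--spectra by first restricting to $\N$.

\section{The case of a torus}\label{sec:torus}

We first find generators on the algebraic side, and then calculate $F$ on spectra with a single conjugacy class of geometric isotropy. Recall that $D(\T/H_+)$ is a shift of $\T/H_+$.

\begin{lem}\label{lem:gen}
Let $\cF$ be a family of subgroups of $\T$. If the stalks of $M\in\cC_\T$ vanish outside $\cF$, then $M$ lies in the localizing subcategory generated by the $F(\T/H_+)$ with $H\in\cF$.
\end{lem}

\begin{proof}
We use induction on the dimension $d$ of $M$. The fibre of \eqref{eq:unit} has smaller dimension, and its stalks vanish outside $\cF$ by Lemma \ref{lem:f}(ii). So it suffices to treat $f_d(M(d))$. By Lemma \ref{lem:torsion} and (K), this reduces to $f_d(\Q_H)$ with $H\in\cF$ of dimension $d$.

By \eqref{eq:stalk}, the object $M'=F(D(\T/H_+))$ has dimension $d$, its stalks vanish outside $\cF$, and $M'_H\simeq\Q_H$. Applying the inductive hypothesis to the fibre of \eqref{eq:unit} for $M'$, we see that $f_d(M'(d))$ lies in the subcategory. So does its retract $f_d(\Q_H)$.
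\end{proof}

For $H\subseteq\T$, let $\cF_H$ be the family of $G$--conjugates of proper subgroups of $H$, and put
\[
Y_H=\widetilde E\cF_H\sm D(G/H_+).
\]
We state the next lemma for $G$, since it is needed again later. It applies equally with $\T$ in place of $G$.

\begin{lem}\label{lem:cell}
Let $d=\dim H$. Then $F(Y_H)\simeq f_d(A)$, where $A$ is the summand of $\mathsf C(G/H)(d)$ over the subgroups conjugate to $H$.
\end{lem}

\begin{proof}
The object $F(Y_H)=F(\widetilde E\cF_H)\otimes\mathsf C(G/H)$ has dimension $\leq d$. Suppose $L\notin\cF_H$. The cells of $E\cF_H$ have no $L$--fixed points, so $F(E\cF_{H+})_L=0$ by \eqref{eq:stalk} and duality. Hence $F(Y_H)_L\simeq\mathsf C(G/H)_L$, and this vanishes unless $L$ is conjugate to $H$. The projection $F(Y_H)(d)\to A$ therefore gives a map $F(Y_H)\to f_d(A)$ whose fibre $M$ has no stalks outside $\cF_H$.

Now forget the $W$--action, and let $L\subseteq\T$ lie in $\cF_H$. Since $Y_H$ is $L$--contractible,
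\[
\Map(F(\T/L_+),F(Y_H))\simeq\Map(R,F(D(\T/L_+)\sm Y_H))=0 .
\]
Also $\Map(F(\T/L_+),f_d(A))\simeq\Map(F(\T/L_+)(d),A)=0$, because these two modules live over disjoint factors of $R(d)$. So $\Map(F(\T/L_+),M)=0$. Lemma \ref{lem:gen} then gives $\Map(M,M)=0$, and hence $M=0$.
\end{proof}

\begin{thm}\label{thm:torus}
The functor $F$ is an equivalence from rational $\T$--spectra to $\cC_\T$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:gen} it suffices to show that $F$ is fully faithful. Since $\T$--spectra are generated by dualizable objects, it is enough that
\[
\Map(S^0,Y)\lra\Map(R,F(Y))=\lim_{\sigma\in\square}F(Y)(\sigma)
\]
be an equivalence for every $Y$. The limit is finite, so both sides preserve colimits in $Y$.

The $\T$--spectra $Y_H$ are generators. Indeed, the fibre of $D(\T/H_+)\to Y_H$ is built from cells $\T/L_+$ with $L\subsetneq H$, and subgroups satisfy the descending chain condition. So we may take $Y=Y_H$.

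The left side then has homotopy $\pi_*(\Phi^HS^0)=\Q$. By Lemma \ref{lem:cell} we have $F(Y_H)\simeq f_d(\Q_H)$, so the right side has homotopy $\Q$ by Lemma \ref{lem:f}(i). The unit $S^0\to Y_H$ induces the augmentation $P_H\to\Q_H$ on the stalk at $H$. The map is therefore non-zero, and hence an equivalence.
\end{proof}

\section{Passage to toral \texorpdfstring{$G$}{G}--spectra}\label{sec:G}

Both full faithfulness and the description of the image follow by applying (B) to centralizers.

\begin{prop}\label{prop:ff}
The functor $F$ from toral $G$--spectra to $\cC_\N$ is fully faithful.
\end{prop}

\begin{proof}
Let $X$ and $Y$ be $\N$--spectra. We have $\mathsf C(W)=\prod_WR$, with $W$ permuting the factors. So the inclusion of the identity coset exhibits both $W_+\sm X$ and $F(W_+\sm X)$ as induced from $\T$. It identifies
\[
\Map_\N(W_+\sm X,Y)\lra\Map(F(W_+\sm X),F(Y))
\]
with the equivalence of Theorem \ref{thm:torus} for the underlying $\T$--spectra of $X$ and $Y$. By passage to colimits we may replace $W$ by $EW$. The map $F(EW_+\sm X)\to F(X)$ is an equivalence, as one sees by forgetting $W$. Hence
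\[
\Map_\N(EW_+\sm X,Y)\simeq\Map(F(X),F(Y)).
\]

If $X$ and $Y$ are $G$--spectra, the left side is $\Map_G(E_+\sm X,Y)$, where $E=G\times_\N EW$. It remains to show that $E_+\sm X\to X$ is an equivalence for toral $X$. By taking geometric fixed points, it suffices to show that $E^H$ is rationally acyclic for $H\subseteq\T$.

Now $E^H\simeq(G/\T)^H/W$ is the space of maximal tori containing $H$. Each such torus lies in $Z_H$. Conversely, $H$ is central in the connected group $Z_H$, so it lies in every maximal torus of $Z_H$. The space is therefore $Z_H/N_{Z_H}(\T)$, which is rationally acyclic by (B).
\end{proof}

\begin{prop}\label{prop:image}
\textup{(i)} The functor $F$ takes $G$--spectra to $\cC_G$.

\textup{(ii)} Let $A$ be a $W$--equivariant derived $R(d)$--module whose homology is torsion and has descending stalks. Then $f_d(A)\simeq F(X)$ for some toral $G$--spectrum $X$. In particular $f_d(A)\in\cC_G$.
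\end{prop}

\begin{proof}
(i) It suffices to check the generators $DX_+$, with $X$ a finite $G$--complex. The stalk $H^*_{\T/H}(X^H)$ descends by (B), applied to the action of $Z_H/H$ on $X^H$.

(ii) By Proposition \ref{prop:ff}, the essential image of the toral spectra is a localizing subcategory. For $H$ of dimension $d$ and a derived $P'_H$--module $B$, put
\[
\theta_H(B)=\Ind_{W_H^e}^W\bigl(P_H\otimes_{P'_H}B\bigr).
\]
The part of $A$ over the $W$--orbit of $H$ is $\Ind_{W_H}^WA_H$. This is a retract of $\Ind_{W_H^e}^WA_H\simeq\theta_H(A_H^{W_H^e})$. By (K) it therefore suffices to show that $f_d(\theta_H(\Q))$ lies in the image.

The spectrum $Y_H$ is toral. By Lemma \ref{lem:cell} we have $F(Y_H)\simeq f_d(A')$, and $A'_H=C^*(\T\backslash N_G(H))$ because $\T/H$ acts freely on $(G/H)^H=N_G(H)/H$. Since $\mathrm{Aut}(H)$ is discrete, $Z_H$ is the identity component of $N_G(H)$. So $W_H\times_{W_H^e}(\T\backslash Z_H)$ is a $W_H$--invariant union of components of $\T\backslash N_G(H)$, and $\Ind_{W_H^e}^WC^*(\T\backslash Z_H)$ is a retract of $A'$. By (B), the module $H^*(\T\backslash Z_H)$ descends and has invariants $\Q$. So this retract is $\theta_H(\Q)$, by (K).
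\end{proof}

\begin{thm}\label{thm:G}
The functor $F$ is an equivalence from toral $G$--spectra to $\cC_G$.
\end{thm}

\begin{proof}
Only essential surjectivity remains. Let $M\in\cC_G$ have dimension $\leq d$. By Proposition \ref{prop:image}, the target of \eqref{eq:unit} is in the image, and the fibre is an object of $\cC_G$ of dimension $<d$. We conclude by induction on $d$.
\end{proof}

\section{Injectives and the Quillen equivalence}\label{sec:quillen}

It remains to identify $\cC_G$ with the derived category of $\cA_G$. We do so by comparing maps into injectives.

\subsection{Injectives}

\begin{lem}\label{lem:ext}
Let $I$ be a torsion $R(d)$--module with each $I_H$ injective over $P_H$. Then $\Ext^n_{R(d)}(M(d),I)=0$ for all $n>0$ and all qce modules $M$.
\end{lem}

\begin{proof}
Call an $R(d)$--module $A$ \emph{good} if $\Ext^n(A,I)=0$ for all $n>0$. A finitely presented module is good: by coherence it has a resolution by finitely generated free modules, so
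\[
\Ext^n_{R(d)}(A,I)=\bigoplus_H\Ext^n_{P_H}(A_H,I_H)=0 .
\]
Good modules are closed under sums, extensions and kernels of epimorphisms. The union of a chain $0=A_0\subseteq A_1\subseteq\cdots$ with good quotients is also good, since the maps in the tower $\Hom(A_i,I)$ are surjective.

We use induction on the dimension $j$ of $M$, there being nothing to prove if $j<d$. By \eqref{eq:unit} it suffices to treat $M=f_j(B)$ with $B$ torsion. Filtering the stalks of $B$ by the annihilators of the powers of $\fm_H$, we reduce to $B=\Q_H$.

Let $K=H^\circ$. By \eqref{eq:f},
\begin{equation}\label{eq:residue}
f_j(\Q_H)(d)=\cE_K^{-1}A,\qquad A=R(d)^K\otimes_{\cO_K}\Q_H=\prod_LH^*(B(H/L)),
\end{equation}
where $L$ runs over the $d$--dimensional subgroups of $H$ with $H/L$ connected. The $R(d)$--module $A$ is finitely presented. Each element of $\cE_K$ is non-zero in each of the domains $H^*(B(H/L))$, so it acts injectively on $A$. Since $\cE_K$ is countable, $\cE_K^{-1}A$ is the union of a chain of finitely presented submodules $e_i^{-1}A$. The quotients are finitely presented, so the union is good.
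\end{proof}

A \emph{standard injective} is an object $f_d(I)$, where $I$ is as in Lemma \ref{lem:ext}, is $W$--equivariant, and has descending stalks. It lies in $\cA_G$ by Proposition \ref{prop:image}(ii).

\begin{prop}\label{prop:inj}
\textup{(i)} Standard injectives are injective in $\cA_G$.

\textup{(ii)} Every object of $\cA_G$ embeds in a finite sum of standard injectives and has finite injective dimension.

\textup{(iii)} If $J$ is injective in $\cA_G$ and $M\in\cC_G$, then $H_*\colon[M,J]\to\Hom(H_*M,J)$ is bijective.
\end{prop}

\begin{proof}
(i) The functor $\Hom(M,f_d(I))=\Hom_{R(d)}(M(d),I)^W$ is exact in $M$ by Lemma \ref{lem:ext}.

(ii) First consider $f_d(A)$, where $A$ is torsion with descending stalks. Put $c=r-d$ and choose one $H$ in each $W$--orbit. The invariants $A_H^{W_H^e}$ form a torsion $P'_H$--module with an action of $W_H/W_H^e$. By taking injective hulls and coinducing to this group, we obtain an equivariant resolution of length $\leq c$ by torsion modules which are injective over $P'_H$.

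Each term is a sum of shifts of the local cohomology module $H^c_\fm(P'_H)$. The exact functor $P_H\otimes_{P'_H}(-)$ takes it to a sum of shifts of $H^c_\fm(P_H)$, which is injective over $P_H$. Inducing from $W_H$ to $W$, summing over the orbits and applying $f_d$ gives a finite resolution of $f_d(A)$ by standard injectives.

For general $M$ we use induction on the dimension. The kernel, target and cokernel of \eqref{eq:unit} have finite injective dimension, so $M$ does too. An embedding of the kernel in a finite sum $J$ of standard injectives extends to $M$ by (i). Then $M$ embeds in $J\oplus f_d(M(d))$, and the first case applies.

(iii) By (ii), $J$ is a retract of a finite sum of standard injectives, so we may take $J=f_d(I)$. Then $[M,J]=[M(d),I]_{R(d)}^W$ by Lemma \ref{lem:f}(i). By Lemma \ref{lem:ext}, the universal coefficient spectral sequence is concentrated on its $\Hom$ line. It identifies this group with $\Hom_{R(d)}(H_*M(d),I)^W=\Hom(H_*M,J)$.
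\end{proof}

\subsection{The main theorem}
The category $d\cA_G$ of differential objects has a combinatorial \emph{injective model structure}, whose cofibrations are the monomorphisms and whose weak equivalences are the homology isomorphisms.

As for chain complexes, this follows from Smith's theorem \cite[Theorem 1.7]{Beke}, whose hypotheses we check. Since $d\cA_G$ is a Grothendieck category, its monomorphisms are generated by a set. The homology isomorphisms form an accessible class, and those which are monic are closed under pushouts and transfinite composites. A map with the right lifting property for all monomorphisms is split epic with injective kernel; the kernel is then a retract of its cone, and so is acyclic.

Write $\cD(\cA_G)$ for the underlying stable $\infty$--category.

\begin{thm}\label{thm:main}
For every compact Lie group $G$ there is a zig-zag of Quillen equivalences
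\[
L_{e_\T S_\Q}(G\mathrm{Sp}^O)\ \quillen\ d\cA_G ,
\]
where $d\cA_G$ has the injective model structure.
\end{thm}

\begin{proof}
Regarding a differential object as a derived module gives an exact functor $\iota\colon\cD(\cA_G)\to\cC_G$ which commutes with homology. For injective $J$ we have $[M,J]=\Hom(H_*M,J)$ in both categories. In the first this holds because $\Hom(-,J)$ is exact, and in the second it is Proposition \ref{prop:inj}(iii). So $\iota$ is bijective on maps into injectives.

In either category, an embedding $H_*M\to J$ is realized by a map $M\to J$, whose cofibre has homology $J/H_*M$. By induction on the injective dimension of $H_*M$, every object is therefore built from injectives by finitely many fibre sequences. It follows that $\iota$ is fully faithful, and then that it is essentially surjective.

With Theorem \ref{thm:G}, this shows that the two model categories have equivalent underlying $\infty$--categories. Now apply (M).
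\end{proof}

\section{Relations between the models}\label{sec:compare}

We finish by locating $\cA_G$ inside the published category, and showing that the passage to a subcategory is necessary.

\subsection{The published category}
For a chain $\kappa=(K_0\supset\dots\supset K_s)$ of connected subgroups of $\T$, put $R^c(\kappa)=\cE_{K_0}^{-1}\cO_{K_s}$. Let $\cB_G$ be the category of $W$--equivariant qce modules over the diagram $R^c$ whose stalks descend.

This is the category used in \cite{BGK}. Indeed, $\cB_\T$ is the category $\cA(\T)$ of \cite{tnq1,GS}, in the form called $\cA^f_c$ in \cite{tnq3}. By \cite[Corollary 10.1]{tnq3} it is equivalent to the form indexed on all subgroups, so $\cB_\N$ is $\cA(\N,toral)$; see \cite[Section 8]{BGK}. Extension of scalars from the rings of invariants embeds $\cA(G,toral)$ fully in $\cA(\N,toral)$, with right adjoint given by invariants \cite[Corollary 7.11]{AGtoral}. The image consists of the objects on which the counit is invertible, and on stalks this is the descent condition.

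Since $R^c(\kappa)$ is a direct factor of $R(\{\dim K_0,\dots,\dim K_s\})$, taking summands gives an exact functor $\rho\colon\cA_G\to\cB_G$. If $r\leq1$ there is only one connected subgroup of each dimension, so $R^c=R$ and $\rho$ is the identity.

For a torsion $\cO_K$--module $A$, put $f_K(A)=\rho f_{\dim K}(A)\in\cB_\T$. By \eqref{eq:f}, its value at $\kappa$ is $\cE_K^{-1}\cO_{K_s}\otimes_{\cO_K}A$ if $K_0\subseteq K$, and zero otherwise. As in \cite[Section 4]{tnq1}, maps $M\to f_K(A)$ correspond to maps $M(K)\to A$. For $G=\T$, the images under $\rho$ of finite sums of our standard injectives are precisely the direct sums of shifts of the injectives $f_{H^\circ}(H_*(B(\T/H)))$ of that paper.

\begin{prop}\label{prop:compare}
The functor $\rho$ is fully faithful. Its essential image consists of the objects which have a resolution by sums of objects $\rho J$, with $J$ a standard injective.
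\end{prop}

\begin{proof}
By exactness and Proposition \ref{prop:inj}(ii), both claims follow once $\rho$ is bijective on maps $M\to f_d(A)$ with $A$ torsion. Write $A=\bigoplus_KA(K)$, where $K$ runs over connected subgroups of dimension $d$. A map $g\colon\rho M\to\rho f_d(A)=\bigoplus_Kf_K(A(K))$ is determined by its components $g_K\colon M(d)\to A(K)$. By Lemma \ref{lem:f}(i), we need only show that for each $x\in M(d)$ almost all $g_K(x)$ vanish. We may assume $d>0$.

The image of $x$ in $M(\{d,0\})$ is a finite sum $\sum a_i\otimes y_i$ with $y_i\in M(0)$. For almost all $K$, the $K$--components of all the $g(y_i)$ vanish. For these $K$ we have $1\otimes g_K(x)=0$ in $\cE_K^{-1}\cO_1\otimes_{\cO_K}A(K)$. The functor $\cE_K^{-1}\cO_1\otimes_{\cO_K}(-)$ is exact, so it kills the submodule generated by $g_K(x)$. By \eqref{eq:residue} it kills no $\Q_H$, and hence no non-zero torsion module. So $g_K(x)=0$.
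\end{proof}

\subsection{The need for the correction}
Suppose $r\geq2$. An object of $\cB_\T$ has a gluing map for each of the infinitely many circles in $\T$, and these can be altered independently. In what follows $M(1)$, $M(K)$ and $M(\T)$ denote the values at the chains consisting of one subgroup.

\begin{construction}\label{con:twist}
For a circle $K$, put
\[
I_K=H_*(B(\T/K)),\qquad J_K=\cE_K^{-1}\cO_1\otimes_{\cO_K}I_K .
\]
The injective object $f_K(I_K)$ has value $I_K$ at $(K)$, value $J_K$ at $(1)$ and $(K\supset1)$, and value zero elsewhere. Let $Y=\bigoplus_Kf_K(I_K)$, summed over the infinitely many circles on which no root of $G$ is trivial.

Let $M\in d\cB_\T$, and choose $\cO_1$--linear chain maps $g_K\colon M(1)\to J_K$. Define $M'$ to be $M\oplus Y$, except that the structure map $M'(1)\to M'(K\supset1)$ is changed to
\[
(m,y)\longmapsto(m,\ y_K+g_K(m)).
\]
The diagram still commutes, since $Y$ vanishes at every chain properly containing $(K\supset1)$. It is still qce, since the new map differs from the old by an automorphism of $M'(K\supset1)$. We obtain an extension $0\to Y\to M'\to M\to0$, which remains short exact in homology.
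\end{construction}

A splitting of the homology sequence would have components $s_1\colon H_*M(1)\to\bigoplus_KJ_K$ and $s_K\colon H_*M(K)\to I_K$. Compatibility at $(K\supset1)$ says that $s_1(x)_K+g_K(x)=(1\otimes s_K)(x)$. Hence, for each $x\in H_*M(1)$,
\begin{equation}\label{eq:split}
g_K(x)=(1\otimes s_K)(x)\quad\text{for almost all }K.
\end{equation}
For example, take $M=R^c$ and $x=1$, and choose each $g_K(1)$ outside $1\otimes I_K$. The extension does not split, so the sum $Y$ is not injective in $\cB_\T$.

\begin{prop}\label{prop:false}
If $r\geq2$, every compact object $M$ of the derived category of $\cB_G$ has $H_*M(\T)=0$. This category is therefore not compactly generated, and $d\cB_G$ is not Quillen equivalent to toral $G$--spectra.
\end{prop}

\begin{proof}
Suppose $H_*M(\T)\neq0$. Then $\cE_\T^{-1}H_*M(1)=\cE_\T^{-1}\cO_1\otimes H_*M(\T)$ is free and non-zero. So the stalk of $H_*M$ at the trivial subgroup contains a homogeneous element $x$ generating a free $P_1$--module. After a shift, $x$ has degree $0$.

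Fix $K$. As $s_K$ varies, the elements $(1\otimes s_K)(x)$ lie in a finite dimensional subspace of $J_K$, because $x$ is a finite sum of tensors and $I_K$ is finite dimensional in each degree. Write $P_1=P_K[t]$. The stalk of $J_K$ at the trivial subgroup is then $I_K[t^{\pm1}]$. This is the graded injective hull of $P_1/\fm_KP_1$, and it is infinite dimensional in degree $0$ since $r\geq2$. So there is a chain map $g_K$ with $g_K(x)$ outside the subspace. With these choices \eqref{eq:split} fails, and the extension of Construction \ref{con:twist} does not split in homology.

Let $C=\bigoplus_{w\in W}w_*$ be the right adjoint to forgetting the $W$--action. Apply $C$ to the extension and pull back along $M\to CM$, to obtain an extension of $M$ by $CY$. Our circles have $W_K^e=1$, so $CY$ and its summands $Cf_K(I_K)$ lie in $\cB_G$ by Proposition \ref{prop:image}(ii). The new extension therefore lies in $d\cB_G$. Its homology sequence is short exact, and is non-split because it pushes out to the previous one. So the connecting map $\delta\colon M\to\Sigma CY$ is non-zero, but is zero in homology.

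If $M$ were compact, $\delta$ would factor through a finite sum of the objects $\Sigma Cf_K(I_K)$. That sum is injective, so maps into it are detected by homology. This would give $\delta=0$, a contradiction.

Thus the compact objects lie in a localizing subcategory which does not contain $R^c$. Toral $G$--spectra, on the other hand, are compactly generated.
\end{proof}

\end{document}
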